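\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hit}{\mathrm{Hit}_V(S)}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Rbbb}{\mathbb{R}}
\newcommand{\Kbbb}{\mathbb{K}}
\newcommand{\Bmc}{\mathcal{B}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Nmc}{\mathcal{N}}

\begin{document}

\title[Simple closed curves span the functions on the Hitchin component]
{Simple closed curves span the functions on the $\PGL(V)$-Hitchin component}
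\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on the $\PGL(V)$-Hitchin component of a closed surface of genus at least $3$, every smooth function is a limit of linear combinations of traces of simple closed curves. The same holds for any non-zero real power of the spectral radius, and for hyperbolic length when $\dim V=2$. The orbit of one non-separating curve under a finite index subgroup of the mapping class group suffices. It follows that every symplectic vector field is a limit of constant coefficient sums of twist fields, that every Hamiltonian flow, including the eruption and hexagon flows, is a limit of products of twist flows, and that a compactly supported measure on the Hitchin component is determined by its average simple trace spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symplectic geometry of the Teichm\"uller space of a closed oriented surface $S$ of genus $g$ is organized by simple closed curves. Each such curve has a hyperbolic length and a Fenchel--Nielsen twist flow, and Wolpert \cite{Wolpert} proved that the length is a Hamiltonian of the flow for the Weil--Petersson form. The twist flows of one pants decomposition form a completely integrable system.

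Goldman \cite{Goldman1,Goldman2} extended the symplectic form and the twist flows to representations of $\Gamma:=\pi_1(S)$ into reductive groups. His construction applies in particular to the Hitchin component $\Hit$ of representations into $\PGL(V)$, where $V$ is a real vector space of dimension $n\geq2$ \cite{Hitchin}. Here a pants decomposition supplies only $(3g-3)(n-1)$ of the $(g-1)(n^2-1)$ commuting flows needed for complete integrability. Sun, Wienhard and Zhang \cite{SWZ} constructed the missing ones, the eruption flows, as part of a larger family of flows attached to an ideal triangulation. Sun and Zhang \cite{SZ} proved that all flows in this family are Hamiltonian.

This leaves the question of how much of the Hamiltonian dynamics on $\Hit$ comes from twist flows once all simple closed curves are allowed. The closest earlier work is that of Bridgeman, Canary and Labourie \cite{BCL}. They showed that for $g\geq3$ the spectral radii of non-separating simple closed curves determine a Hitchin representation, that the traces do so as well, and that an infinitesimal version holds. Thus twist fields span every tangent space. Recent refinements treat Hilbert lengths \cite{Hilbert} and finite sets of curves in a Dehn twist orbit \cite{Finite}.

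These results concern one or two points of $\Hit$ at a time. In this article we prove a global statement: there is no continuous linear constraint at all on the traces of simple closed curves.

\subsection{The span of a curve}
For a Hitchin representation $\rho$ and a non-trivial $\gamma$ in $\Gamma$, the element $\rho(\gamma)$ has a lift to $\SL(V)$ with eigenvalues $\lambda_1>\dots>\lambda_n>0$. The \emph{length} and the \emph{trace} of $\gamma$ are the functions
\[\ell_\gamma:=\log\lambda_1,\qquad \chi_\gamma:=\lambda_1+\dots+\lambda_n\]
on $\Hit$. Throughout, $(f_\gamma)$ denotes one of the following families:
\begin{enumerate}
\item[(a)] $f_\gamma=\chi_\gamma$;
\item[(b)] $f_\gamma=e^{p\ell_\gamma}$, for a fixed real number $p\neq0$;
\item[(c)] $f_\gamma=\ell_\gamma$, when $n=2$.
\end{enumerate}

We call an oriented closed curve \emph{coherent} if its geodesic representative crosses some non-separating simple closed geodesic at least once, and always in the same direction. Non-separating simple closed curves are coherent. We give $C^\infty(\Hit)$ the topology of uniform convergence of all derivatives on compact sets.

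\begin{thm}[Section \ref{sec:proof}]\label{thm:main}
Suppose that $g\geq3$. Let $\gamma_0$ be a coherent closed curve, or any essential closed curve if $n=2$. Let $\Lambda$ be a subgroup of the mapping class group $\Mod$ that contains a non-zero power of the Dehn twist about each non-separating curve. Then the linear span of
\[\{f_\gamma:\gamma\in\Lambda\cdot\gamma_0\}\]
is dense in $C^\infty(\Hit)$. In particular, the traces of oriented non-separating simple closed curves span a dense subspace.
\end{thm}

Every finite index subgroup of $\Mod$ is allowed as $\Lambda$. No products of the $f_\gamma$ are taken, so the Stone--Weierstrass theorem does not apply. The algebraic analog of the theorem is false already for $n=2$. There the traces of multicurves are linearly independent \cite{CM}, so simple closed curves span a subspace of infinite codimension in the ring generated by the traces.

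\subsection{Measures and flows}
By duality, Theorem \ref{thm:main} says that no non-zero compactly supported distribution on $\Hit$ annihilates all the $f_\gamma$. Simple length and trace rigidity are the case of a difference of two Dirac masses, and their infinitesimal versions are the case of a first derivative of a Dirac mass. For measures we obtain the following.

\begin{cor}\label{cor:measures}
Suppose that $g\geq3$. A compactly supported signed measure $\mu$ on $\Hit$ is determined by the integrals $\int f_\gamma\,d\mu$, where $\gamma$ ranges over the oriented non-separating simple closed curves. In particular, the marked simple trace spectra of distinct points of $\Hit$ are linearly independent.
\end{cor}

For example, the law of a random marked hyperbolic surface with values in a compact set is determined by the expected lengths of its simple closed geodesics.

For a non-separating simple closed curve $\gamma$, the Hamiltonian flow of $f_\gamma$ is one of Goldman's generalized twist flows. We refer to these as \emph{twist flows}, and to their generators as \emph{twist fields}.

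\begin{cor}[Section \ref{sec:flows}]\label{cor:flows}
Suppose that $g\geq3$.
\begin{enumerate}
\item Every smooth symplectic vector field on $\Hit$ is a $C^\infty$ limit of linear combinations of twist fields with constant coefficients.
\item Suppose that the flow $\phi_t$ of a smooth time-dependent Hamiltonian is defined on a compact set $K$ for $0\leq t\leq1$. Then for every $k$, the map $\phi_1$ is a $C^k$ limit on $K$ of finite compositions of twist flows.
\item For every $m$, the group generated by the twist flows acts transitively on $m$-tuples of distinct points of $\Hit$.
\end{enumerate}
\end{cor}

By \cite{SZ}, part (2) applies to all the flows constructed in \cite{SWZ}.

\subsection{The method}
Suppose that a compactly supported distribution $T$ annihilates all the $f_\gamma$. We show that $T=0$ in three steps.

First, each Dehn twist is the time one map of a flow on $\Hit$. We show by complex interpolation that moving $T$ by these flows gives new annihilators. Passing from Dehn twists to flows is familiar for compact groups, where Goldman and Xia \cite{GX} use equidistribution on circles. Here the orbits are not recurrent, and we use the argument behind Carlson's theorem instead.

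Second, twisting for a long time about a curve $a$ shows that weighted integrals of $T$ over the level sets of $\ell_a$ vanish near the edge of its support. By the first step this remains true for an analytic family of deformations of $\ell_a$.

Third, we show that the first variations of $\ell_a$ in this family embed $\Hit$ on compact sets. Reading matrix coefficients off curves that spiral around disjoint simple curves is an idea from \cite{BCL}. The embedding property is the Bolker condition of integral geometry, and a support theorem for analytic Radon transforms, of the kind introduced by Boman and Quinto \cite{BQ}, then forces $T=0$.

\begin{remark}
Theorem \ref{thm:main} has several limitations. The proof gives neither the coefficients nor a rate of approximation. It does not cover $f_\gamma=\ell_\gamma$ when $n\geq3$; that case would need an analog of Proposition \ref{prop:embedding} for $\log(\lambda_1/\lambda_2)$, which we have not proved. By restriction, the theorem also holds on the Hitchin components of $\mathrm{PSp}(2k,\Rbbb)$, $\mathrm{PSO}(k,k+1)$ and $G_2$, but we do not treat the other split groups. For $g=2$ and $n\geq3$ it is false, see Remark \ref{rem:genus2}.
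\end{remark}

{\bf Structure of the paper:}
Section \ref{sec:prelim} collects the facts about Hitchin representations that we need and introduces the Dehn twist flows. The interpolation argument is in Section \ref{sec:interpolation}, and the embedding statement is in Section \ref{sec:variation}. We prove Theorem \ref{thm:main} in Section \ref{sec:proof} and Corollary \ref{cor:flows} in Section \ref{sec:flows}. Two elementary analytic lemmas are proved in the appendix.

\section{Hitchin representations and Dehn twist flows}\label{sec:prelim}
In this section we fix notation, record a consequence of positivity, and define the flows that interpolate Dehn twists.

\subsection{Eigenvalues and flags}
The Hitchin component is a real analytic manifold diffeomorphic to $\Rbbb^{(2g-2)(n^2-1)}$ \cite{Hitchin}, and its tangent space at $[\rho]$ is $H^1(\Gamma,\mathfrak{sl}(V))$. Hitchin representations lift to $\SL(V)$, and near any point we may choose representatives and lifts analytically. We also write $\rho$ for such a lift.

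Let $\gamma\neq1$. By \cite{Labourie}, one of $\pm\rho(\gamma)$ has eigenvalues $\lambda_1(\gamma)>\dots>\lambda_n(\gamma)>0$. We use this matrix to define $\log\rho(\gamma)$ and the real powers $\rho(\gamma)^t$, and we denote its eigenprojections by $\pi_1(\gamma),\dots,\pi_n(\gamma)$. There is an equivariant Frenet curve $\xi=(\xi^{(1)},\dots,\xi^{(n-1)})$ from $\partial\Gamma$ to the flags of $V$. It sends distinct points to transverse flags, and the attracting and repelling fixed points $\gamma^\pm$ to the attracting and repelling flags of $\rho(\gamma)$. Fock and Goncharov \cite[Theorem 1.15]{FG} proved that $\xi$ sends cyclically ordered tuples to positive tuples of flags.

\begin{lem}\label{lem:positive}
Let $x$ and $y$ lie in different components of $\partial\Gamma\setminus\{\gamma^+,\gamma^-\}$. There is an eigenbasis of $\rho(\gamma)$, ordered by decreasing eigenvalue, with the following property. For each $j$, the space $\xi^{(j)}(x)$ is the image of an $n\times j$ matrix $P$, and $\xi^{(n-j)}(y)$ is the kernel of a $j\times n$ matrix $Q$, such that all maximal minors $p_I$ of $P$ and $q_I$ of $Q$ are positive.
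\end{lem}

\begin{proof}
By positivity, in a suitable basis the quadruple $(\xi(\gamma^+),\xi(x),\xi(\gamma^-),\xi(y))$ equals $(F^+,u_1u_2F^-,u_1F^-,F^-)$. Here $F^\pm$ are the standard ascending and descending flags, and $u_1,u_2$ are totally positive upper triangular unipotent matrices. After changing basis by $u_1$, the quadruple is $(F^+,u_2F^-,F^-,u_1^{-1}F^-)$, and the new basis is an eigenbasis. Let $P$ consist of the last $j$ columns of $u_2$, and $Q$ of the first $j$ rows of $u_1$.
\end{proof}

\begin{remark}\label{rem:cyclic}
The products $p_Iq_I$ do not change when the eigenbasis is rescaled. Taking $j=1$, we see that for any $x\neq\gamma^\pm$, a vector spanning $\xi^{(1)}(x)$ and a covector with kernel $\xi^{(n-1)}(x)$ have no zero coordinate in an eigenbasis. Hence both are cyclic for $\rho(\gamma)$.
\end{remark}

\subsection{Dehn twist flows}
Fix a standard presentation of $\Gamma$, with relator $[a_1,b_1]\cdots[a_g,b_g]$, where $[a,b]=aba^{-1}b^{-1}$. A \emph{geometric basis} is the image of the standard generators under an orientation preserving automorphism of $\Gamma$. The first elements of geometric bases represent exactly the oriented non-separating simple closed curves. For this and the other standard facts about curves that we use, see \cite{FM}.

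\begin{notation}\label{not:basis}
Given a geometric basis $(a_1,b_1,\dots,a_g,b_g)$, write $a:=a_1$, $b:=b_1$ and $a':=ba^{-1}b^{-1}$. Let $x_+$ and $x_-$ be the attracting and repelling fixed points of $a$. Let $\Gamma_0$ be the subgroup generated by $a$, $a'$ and the $a_j,b_j$ with $j\geq2$.
\end{notation}

The group $\Gamma_0$ is the fundamental group of $S$ cut along $a$, and $\Gamma$ is an HNN extension of $\Gamma_0$ with stable letter $b$. An element of $\Gamma$ that sends one of $x_\pm$ into $\{x_+,x_-\}$ lies in $\langle a\rangle$, and so fixes both points.

\begin{definition}
The \emph{Dehn twist flow} of the basis is the flow $\Phi^t$ on $\Hit$ that leaves $\rho|_{\Gamma_0}$ unchanged and replaces $\rho(b)$ by $\rho(b)\rho(a)^t$.
\end{definition}

Since this deforms $\rho$ continuously through representations, $\Phi^t$ is a complete flow on $\Hit$. It is real analytic. Its time one map is induced by the automorphism $\tau$ with $\tau(b)=ba$ that fixes $\Gamma_0$, which represents a Dehn twist about $a$. Thus
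\begin{equation}\label{eqn:integer}
f_\gamma\circ\Phi^k=f_{\tau^k(\gamma)}\qquad\text{for all integers }k.
\end{equation}

The basis $(aba^{-1},a^{-1},a_2,b_2,\dots)$ is also geometric. Its Dehn twist flow, run backwards, replaces $\rho(a)$ by $\rho(a)\rho(b)^t$ and does not change the images of $b,a_2,\dots,b_g$. We denote this flow by $\Psi^t$.

\subsection{A perturbation lemma}
All our asymptotic expansions come from the next lemma, which is proved in Appendix \ref{app:technical}.

\begin{lem}\label{lem:perturb}
Let $U$ be a relatively compact open subset of an analytic manifold $X$. Let $R(x,w)$ be a square matrix that is analytic in $x\in X$ and polynomial in $w\in\mathbb{C}^N$, and suppose that $R(x):=R(x,0)$ has rank one and non-zero trace. Let $\varphi_1,\dots,\varphi_N$ be positive analytic functions on $X$, and set
\[R_t(x):=R\big(x,e^{-t\varphi_1(x)},\dots,e^{-t\varphi_N(x)}\big).\]
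There are $t_0,\eta>0$ such that for $\Real t\geq t_0$ and $x\in U$, the matrix $R_t(x)$ has a simple eigenvalue of strictly largest modulus. This eigenvalue, its eigenprojection and $\tr R_t$ are holomorphic in $t$. They differ from $\tr R$, $R/\tr R$ and $\tr R$ respectively by terms whose norm in $C^k(U)$ is $O\big((1+|t|)^ke^{-\eta\Real t}\big)$ for every $k$.
\end{lem}

\section{Interpolating Dehn twists}\label{sec:interpolation}
In this section we show that the annihilator of the functions in Theorem \ref{thm:main} is invariant under all Dehn twist flows.

\subsection{Twisting for complex time}
Fix a geometric basis. A non-trivial $\gamma$ is either conjugate into $\Gamma_0$, in which case $f_\gamma\circ\Phi^t=f_\gamma$, or conjugate to a cyclically reduced word
\[b^{\epsilon_1}g_1\cdots b^{\epsilon_r}g_r,\qquad g_i\in\Gamma_0,\quad \epsilon_i=\pm1,\quad r\geq1,\]
in the HNN extension. In the second case $r$ is the geometric intersection number of $\gamma$ and $a$, and the $\epsilon_i$ are the signs of the crossings. Let $r_\pm$ be the number of indices with $\epsilon_i=\pm1$, and set $L:=r_+\ell_a+r_-\ell_{a^{-1}}$.

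\begin{lem}\label{lem:asymptotic}
Suppose that $r\geq1$. Let $f_\gamma=e^{p\ell_\gamma}$, or let $f_\gamma=\chi_\gamma$ and $p=1$. There is a positive analytic function $c$ on $\Hit$ with the following property. For each relatively compact open set $U$ there are $t_0,\eta>0$ such that
\[f_\gamma\circ\Phi^t=c^p\,e^{ptL}(1+E_t)\qquad\text{on }U\text{ for real }t\geq t_0,\]
where $E_t$ extends holomorphically to $\Real t\geq t_0$, satisfies $|E_t|\leq\frac12$, and
\begin{equation}\label{eqn:error}
\|E_t\|_{C^k(U)}=O\big((1+|t|)^ke^{-\eta\Real t}\big)\qquad\text{for every }k.
\end{equation}
\end{lem}

\begin{proof}
Write $A^t:=\rho(a)^t$, and read indices modulo $r$. The image of $\gamma$ under the twisted representation is conjugate to
\[M_t:=A^{\epsilon_1t}\rho(h_1)\cdots A^{\epsilon_rt}\rho(h_r).\]
Here $h_i$ is obtained from $g_i$ by multiplying on the left by $b^{-1}$ if $\epsilon_i=-1$, and on the right by $b$ if $\epsilon_{i+1}=1$. Since the word is cyclically reduced, there is no $i$ with $\epsilon_{i+1}=-\epsilon_i$ and $h_i\in\langle a\rangle$. Therefore
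\begin{equation}\label{eqn:nopinch}
h_i\cdot x_{\epsilon_{i+1}}\neq x_{-\epsilon_i}\qquad\text{for all }i.
\end{equation}

Set $\pi_+:=\pi_1(a)$ and $\pi_-:=\pi_n(a)$. The projection $\pi_\epsilon$ has image $\xi^{(1)}(x_\epsilon)$ and kernel $\xi^{(n-1)}(x_{-\epsilon})$. The matrix $e^{-tL}M_t$ is a polynomial in the quantities $(\lambda_i(a)/\lambda_1(a))^t$ for $i>1$ and $(\lambda_n(a)/\lambda_i(a))^t$ for $i<n$. Its constant term is
\[R:=\pi_{\epsilon_1}\rho(h_1)\cdots\pi_{\epsilon_r}\rho(h_r).\]
By \eqref{eqn:nopinch} and transversality, $R$ has rank one and non-zero trace.

Set $c:=|\tr R|$. Cover $\overline U$ by finitely many open sets on which $\rho$ can be chosen analytically, and apply Lemma \ref{lem:perturb} on each. This gives the statement for $\chi_\gamma$ and for $e^{\ell_\gamma}$. The local holomorphic extensions agree on overlaps because they agree for real $t$. The statement for $e^{p\ell_\gamma}$ follows by taking $p$-th powers and increasing $t_0$.
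\end{proof}

\subsection{Invariance of the annihilator}
Let $\Lambda$ and $\gamma_0$ be as in Theorem \ref{thm:main}. Denote by $\Nmc$ the space of compactly supported distributions $T$ on $\Hit$ such that $T(f_\gamma)=0$ for all $\gamma\in\Lambda\cdot\gamma_0$. By the Hahn--Banach theorem, Theorem \ref{thm:main} is equivalent to $\Nmc=\{0\}$.

\begin{prop}\label{prop:invariant}
If $T\in\Nmc$ and $\Phi^t$ is the Dehn twist flow of any geometric basis, then $\Phi^t_*T\in\Nmc$ for all real $t$.
\end{prop}

\begin{proof}
Let $\gamma\in\Lambda\cdot\gamma_0$ and $u(t):=T(f_\gamma\circ\Phi^t)$. We must show that $u=0$, and we may assume that $\gamma$ crosses $a$. The function $u$ is real analytic on $\Rbbb$. By Lemma \ref{lem:asymptotic} it extends holomorphically to a half-plane $\Real t>t_0$, where
\[|u(t)|\leq C(1+|t|)^ke^{C\Real t}\]
for some $C$ and $k$. In case (c) we use here that $\ell_\gamma\circ\Phi^t=tL+\log c+\log(1+E_t)$.

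Choose $N>0$ such that $\tau^N$ represents an element of $\Lambda$. By \eqref{eqn:integer}, $u$ vanishes at all multiples of $N$. Thus $u(t)e^{-Ct}(1+t)^{-k}$ is a bounded holomorphic function on the half-plane, and its zeros violate the Blaschke condition because $\sum1/j$ diverges. It therefore vanishes identically, and $u=0$ on $\Rbbb$ by analyticity.
\end{proof}

\section{The variations of one length function}\label{sec:variation}
In this section we fix a geometric basis and study the derivatives of $\ell_a$ along the Dehn twist flows of curves that cross $a$ once.

\begin{notation}
Let $\Bmc$ be the set of elements $\varphi(b)$, where $\varphi$ ranges over the orientation preserving automorphisms of $\Gamma$ that fix $a$. For each $\beta\in\Bmc$ choose a geometric basis beginning with $(a,\beta)$, and let $\Psi_\beta^t$ be the corresponding flow, which replaces $\rho(a)$ by $\rho(a)\rho(\beta)^t$. For an endomorphism $X$ of $V$, set $X_{11}:=\tr(\pi_1(a)X)$.
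\end{notation}

The formula for the derivative of a simple eigenvalue gives
\[z_\beta:=\frac{d}{dt}\Big|_{t=0}\ell_a\circ\Psi_\beta^t=\big(\log\rho(\beta)\big)_{11}.\]

\begin{prop}\label{prop:embedding}
Suppose that $g\geq3$. Then $d\ell_a$ vanishes nowhere. The functions $z_\beta$ with $\beta\in\Bmc$ separate the points of $\Hit$, and their differentials span every cotangent space.
\end{prop}

We first compute some limits of the $z_\beta$. From these we recover the restriction of $\rho$ to $\Gamma_0$, and then the twist parameters along $a$.

\subsection{Limits of logarithms}

\begin{lem}\label{lem:log}
Let $\gamma,\gamma',\delta\in\Gamma$ with $\delta\neq1$ and $\gamma\delta^+\neq\gamma'^{-1}\delta^-$. Let $\Pi_j$ be the projection onto $\xi^{(j)}(\gamma\delta^+)$ along $\xi^{(n-j)}(\gamma'^{-1}\delta^-)$, with $\Pi_0=0$ and $\Pi_n=\mathrm{id}$. There are analytic functions $\kappa_j$ on $\Hit$ such that, as $k\to\infty$,
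\[\log\rho(\gamma\delta^k\gamma')=\sum_{j=1}^n\big(k\log\lambda_j(\delta)+\kappa_j\big)(\Pi_j-\Pi_{j-1})+o(1),\]
locally in the $C^1$ topology along any analytic family of Hitchin representations. Moreover, $\kappa_1=\log|\tr(\pi_1(\delta)\rho(\gamma'\gamma))|$.
\end{lem}

\begin{proof}
Divide the $j$-th exterior power of $\rho(\gamma\delta^k\gamma')$ by $\pm(\lambda_1(\delta)\cdots\lambda_j(\delta))^k$. The result has the form $R_k$ of Lemma \ref{lem:perturb}. The image of the rank one limit $R^{(j)}$ is the Pl\"ucker line of $\xi^{(j)}(\gamma\delta^+)$, and its kernel is the hyperplane defined by $\xi^{(n-j)}(\gamma'^{-1}\delta^-)$. Its trace is non-zero by transversality.

Hence the logarithm of the product of the $j$ largest eigenvalues of $\rho(\gamma\delta^k\gamma')$ is
\[k\log(\lambda_1(\delta)\cdots\lambda_j(\delta))+\log|\tr R^{(j)}|,\]
up to an error that is exponentially small in $C^1$. Likewise, the projection onto its attracting $j$-plane along its repelling $(n-j)$-plane converges exponentially fast to $\Pi_j$ in $C^1$. Substituting both into the spectral decomposition of the logarithm proves the lemma.
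\end{proof}

If $\beta=\varphi(b)\in\Bmc$, then $\beta a^k=\varphi\tau^k(b)$ also lies in $\Bmc$. Apply Lemma \ref{lem:log} with $(\gamma,\delta,\gamma')=(\beta,a,1)$, which is allowed since $\beta x_+\neq x_-$. For $j\geq1$ the kernel of $\Pi_j$ lies in $\xi^{(n-1)}(x_-)=\ker\pi_1(a)$, so $(\Pi_j)_{11}=1$. Therefore $\rho(\beta)_{11}\neq0$ and, locally in $C^1$,
\begin{equation}\label{eqn:first limit}
z_{\beta a^k}=k\ell_a+\log|\rho(\beta)_{11}|+o(1).
\end{equation}
In particular, at every point some $z_\beta$ is non-zero. Since $z_\beta$ is a derivative of $\ell_a$, this shows that $d\ell_a$ vanishes nowhere.

\subsection{The cut surface}
For $2\leq j\leq g$, set
\[d_j:=a'[a_2,b_2]\cdots[a_{j-1},b_{j-1}],\qquad \Dmc_j:=\{d_ja_j,\ d_ja_jb_j,\ d_ja_jb_ja_j\},\]
so that $d_2=a'$. The subgroup generated by $\Dmc_j$ contains $b_j$, $a_j$ and $d_j$. Since $aa'[a_2,b_2]\cdots[a_g,b_g]=1$, the union of the $\Dmc_j$ generates $\Gamma_0$.

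\begin{lem}\label{lem:curves}
Let $\delta\in\Dmc_2$ and $\delta'\in\Dmc_j$ with $j\geq3$. Then $\delta'^{\,l}\delta^kb\in\Bmc$ for all integers $k$ and $l$.
\end{lem}

\begin{proof}
For $j\geq2$ set $\delta_j:=d_ja_j$. Define $\sigma_j$ as follows. It conjugates $a_i$ and $b_i$ for $2\leq i<j$, and also $a_j$, by $\delta_j$. It sends $b$ to $\delta_jb$ and $b_j$ to $b_j\delta_j^{-1}$. It fixes the remaining generators. Then $\sigma_j$ conjugates $a'$ by $\delta_j$, so it fixes $\delta_j$, and it also fixes $b_ja_j^{-1}b_j^{-1}$. Hence it is an automorphism of the free group that fixes $a$ and the relator
\[a\cdot\delta_j\cdot b_ja_j^{-1}b_j^{-1}\cdot[a_{j+1},b_{j+1}]\cdots[a_g,b_g].\]
For $j\geq3$ it conjugates $\delta_2$ by $\delta_j$, so $\sigma_j^l\sigma_2^k(b)=\delta_j^l\delta_2^kb$.

The remaining cases follow by applying, for $i=2$ and $i=j$, the automorphisms $a_i\mapsto a_ib_i$ and $b_i\mapsto b_ia_i$. These fix the other generators and the commutator $[a_i,b_i]$.
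\end{proof}

\begin{lem}\label{lem:cut}
Suppose that $g\geq3$.
\begin{enumerate}
\item If every $z_\beta$ takes the same value at $[\rho]$ and $[\rho']$, then $\rho$ and $\rho'$ agree on $\Gamma_0$ after conjugation.
\item If a tangent vector at $[\rho]$ is annihilated by every $dz_\beta$, then it is represented by a cocycle that vanishes on $\Gamma_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both statements at once, by working over a two-dimensional real algebra $\Kbbb$. Write $\pi_1(a)=e\otimes\theta$ for a vector $e$ and a covector $\theta$.

In case (1), let $\Kbbb:=\Rbbb\times\Rbbb$, containing $\Rbbb$ as the diagonal. Choose representatives and lifts of the two points that are joined by a path of lifted Hitchin representations. The numbers $\rho(\beta)_{11}$ never vanish, so their signs are the same at the two ends. We regard the pair as one representation $\varrho$ on $V\otimes\Kbbb$. In case (2), let $\Kbbb:=\Rbbb[\varepsilon]/(\varepsilon^2)$, and let $\varrho$ be the first order expansion of a path with the given tangent vector. In both cases $e$ and $\theta$ extend over $\Kbbb$.

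By \eqref{eqn:first limit}, the hypothesis implies that $\theta(\varrho(\beta)e)$ lies in $\Rbbb\subset\Kbbb$ for all $\beta\in\Bmc$. Set $u:=\varrho(b)e$. By Lemma \ref{lem:curves},
\begin{equation}\label{eqn:real}
\theta\big(\varrho(\delta')^l\varrho(\delta)^ku\big)\in\Rbbb\qquad\text{for }\delta\in\Dmc_2,\ \delta'\in\Dmc_3\cup\dots\cup\Dmc_g,\text{ and all integers }k,l.
\end{equation}

Let $W_\delta$ be the matrix with columns $\varrho(\delta)^ku$, and $U_{\delta'}$ the matrix with rows $\theta\circ\varrho(\delta')^l$, where $0\leq k,l<n$. The homology classes show that $\delta$ is not a power of $a'$ and that $\delta'$ is not a power of $a$. Hence $bx_+\neq\delta^\pm$ and $x_-\neq\delta'^\pm$. By Remark \ref{rem:cyclic}, $W_\delta$ and $U_{\delta'}$ are invertible over each residue field of $\Kbbb$, and so over $\Kbbb$.

Choose a $\Kbbb$-basis in which $W_{\delta_0}$ is the identity for one $\delta_0\in\Dmc_2$. By \eqref{eqn:real}, the matrices $U_{\delta'}$ and $U_{\delta'}\varrho(\delta')$ are real, so every $\varrho(\delta')$ is real. Since $g\geq3$, there is at least one $\delta'$. Applying \eqref{eqn:real} with this $\delta'$ shows that $W_\delta$ and $\varrho(\delta)W_\delta$ are real, so every $\varrho(\delta)$ is real. Thus $\varrho(\Gamma_0)$ consists of real matrices in this basis, which is the assertion in both cases.
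\end{proof}

\subsection{The twist parameters}
Fix $\rho$ and an ordered eigenbasis of $\rho(a)$. For $\zeta\in\Rbbb^n$ with $\zeta_1=0$, let $\rho_\zeta:\Gamma\to\PGL(V)$ agree with $\rho$ on $\Gamma_0$ and satisfy
\[\rho_\zeta(b)=\rho(b)\operatorname{diag}(e^{\zeta_1},\dots,e^{\zeta_n}).\]
This is a continuous deformation of $\rho$, hence a Hitchin representation.

Set $\delta:=a'a_2$. The group $\Gamma_0$ is the stabilizer of a component $\Omega$ of the complement of the lifts of the geodesic $a$ in the universal cover. The axes of $a$ and $a'$ both bound $\Omega$. Hence $\Omega$ and $b^{-1}\Omega$ are the two components adjacent to the axis of $a$. It follows that $\delta^+$ and $b^{-1}\delta^-$ lie in different components of $\partial\Gamma\setminus\{x_+,x_-\}$. For each $j$, Lemma \ref{lem:positive} gives matrices $P$ and $Q$ for these two points, and positive numbers $c_I:=p_Iq_I$ indexed by the $j$-element subsets $I$ of $\{1,\dots,n\}$.

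\begin{lem}\label{lem:twist}
Suppose that $\zeta\neq0$. For $t$ a sufficiently large integer, the functions
\[s\mapsto \tfrac1k\,z_{\delta^kba^t}[\rho_{s\zeta}]\]
converge in $C^1([0,1])$, as $k\to\infty$, to a function $h_t$ whose derivative vanishes nowhere.
\end{lem}

\begin{proof}
By Lemma \ref{lem:curves}, $\delta^kba^t\in\Bmc$. Apply Lemma \ref{lem:log} with $\gamma=1$ and $\gamma'=ba^t$. The limit exists, and equals
\[h_t=\log\lambda_n(\delta)+\sum_{j=1}^{n-1}r_j\,(\Pi_j)_{11},\qquad r_j:=\log\frac{\lambda_j(\delta)}{\lambda_{j+1}(\delta)}>0.\]
The eigenvalues of $\delta$ do not depend on $s$.

Write $\lambda_i:=\lambda_i(a)$ and $Y:=\operatorname{diag}(y_1,\dots,y_n)$, where $y_i:=e^{s\zeta_i}\lambda_i^t$. Then $\Pi_j=P(QYP)^{-1}QY$, so $(\Pi_j)_{11}$ is the derivative of $\log\det(QYP)$ with respect to $\log y_1$. With $y_I:=\prod_{i\in I}y_i$, the Cauchy--Binet formula gives
\[(\Pi_j)_{11}=\frac{D_j}{D_j+N_j},\qquad D_j:=\sum_{|I|=j,\ 1\in I}c_Iy_I,\qquad N_j:=\sum_{|I|=j,\ 1\notin I}c_Iy_I.\]

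We now let $t\to\infty$. All estimates are uniform in $s\in[0,1]$, and a dot denotes $d/ds$. The sum $D_j$ is dominated by the term $I=[j]:=\{1,\dots,j\}$, and $N_j/D_j=O((\lambda_{j+1}/\lambda_1)^t)$. Therefore
\[\frac{d}{ds}(\Pi_j)_{11}=-\Big(\frac{\dot N_j}{D_j}-\frac{N_j}{D_j}\frac{\dot D_j}{D_j}\Big)(1+o(1)).\]
Let $i\geq2$ be the least index with $\zeta_i\neq0$, and set $\omega:=(\lambda_i/\lambda_1)^t$. Only sets $I$ containing an index at least $i$ contribute to $\dot N_j$ and $\dot D_j$.

If $j\geq i$, both terms in the bracket are $O((\lambda_{j+1}/\lambda_1)^t)=o(\omega)$. If $j<i$, then $\dot D_j/D_j=O((\lambda_i/\lambda_j)^t)$, so the second term is $o(\omega)$. In this case $\dot N_j$ is dominated by the term $I_j:=\{2,\dots,j\}\cup\{i\}$, which gives
\[\frac{\dot N_j}{D_j}=\frac{c_{I_j}}{c_{[j]}}\,\zeta_ie^{s\zeta_i}\omega\,(1+o(1)).\]
Summing over $j$, we obtain
\[\dot h_t=-\Big(\sum_{j<i}r_j\frac{c_{I_j}}{c_{[j]}}\Big)\zeta_ie^{s\zeta_i}\omega\,(1+o(1)).\]
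The sum in the bracket is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:embedding}]
We have already seen that $d\ell_a$ vanishes nowhere. Suppose that all $z_\beta$ agree at $[\rho]$ and $[\rho']$. By Lemma \ref{lem:cut} we may assume that $\rho=\rho'$ on $\Gamma_0$. Since $bab^{-1}\in\Gamma_0$, the matrix $Z:=\rho(b)^{-1}\rho'(b)$ commutes with $\rho(a)$, so it is diagonal.

Passing from $\rho$ to $\rho'$ does not change $\xi(\delta^+)$, and replaces $\xi(b^{-1}\delta^-)$ by $Z^{-1}\xi(b^{-1}\delta^-)$. For $j=1$ this multiplies $p_iq_i$ by $Z_{ii}$, up to a common factor. By Lemma \ref{lem:positive} applied to $\rho$ and to $\rho'$, all $Z_{ii}$ have the same sign. Thus $[\rho']=[\rho_\zeta]$ for some $\zeta$. If $\zeta\neq0$, then Lemma \ref{lem:twist} gives $h_t(0)\neq h_t(1)$, contrary to the assumption. So $[\rho']=[\rho]$.

Now suppose that a tangent vector is annihilated by all $dz_\beta$. By Lemma \ref{lem:cut}, it is represented by a first order deformation that is constant on $\Gamma_0$. This deformation replaces $\rho(b)$ by $\rho(b)(1+\varepsilon X)$, where $X$ commutes with $\rho(a)$. So the vector is tangent to $s\mapsto[\rho_{s\zeta}]$ for some $\zeta$. Since $\dot h_t(0)=0$ for all $t$, Lemma \ref{lem:twist} forces $\zeta=0$.
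\end{proof}

\section{Vanishing of the annihilator}\label{sec:proof}
In this section we prove Theorem \ref{thm:main}.

\subsection{A support theorem}
We use the following theorem of Mazzucchelli, Salo and Tzou, in the case of hypersurfaces. It extends results of Boman--Quinto \cite{BQ} and Homan--Zhou \cite{HZ}. Hitrik and Sj\"ostrand \cite{HS} gave a second proof of the underlying microlocal statement.

\begin{thm}[{\cite[Theorem 1.8]{MST}}]\label{thm:support}
Let $X\subset\Rbbb^d$ and $Y\subset\Rbbb^r$ be open, with $d\geq2$, and let $s,c:X\times Y\to\Rbbb$ be real analytic. Suppose that $c$ and $d_xs$ vanish nowhere, and that for each $y$ the map
\[x\mapsto\big(s(x,y),\partial_ys(x,y)\big)\]
is an injective immersion. Let $T$ be a compactly supported distribution on $X$, let $(x_0,y_0)\in X\times Y$, and set $\sigma_0:=s(x_0,y_0)$. Suppose that
\begin{enumerate}
\item $T$ vanishes on the set $\{x:s(x,y_0)>\sigma_0\}$, and
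\item for all $y$ near $y_0$, the pushforward of $c(\cdot,y)T$ under $s(\cdot,y)$ vanishes on a fixed neighborhood of $\sigma_0$.
\end{enumerate}
Then $T$ vanishes near $x_0$.
\end{thm}

The pushforwards in (2) form the Radon transform of $T$ over the level sets of $s$, with a nowhere vanishing analytic weight. To verify (2) we use the next lemma, which is proved in Appendix \ref{app:technical}.

\begin{lem}\label{lem:laplace}
Let $\nu$ be a compactly supported distribution on $\Rbbb$, with variable $\sigma$. If $\nu(e^{t\sigma})=O(e^{t\mu})$ as $t\to+\infty$ along the real axis, then $\nu$ is supported in $(-\infty,\mu]$.
\end{lem}

\subsection{The leading term}
The following lemma puts the three families $(f_\gamma)$ in a common form.

\begin{lem}\label{lem:leading}
There are a geometric basis, a real number $q\neq0$ and a nowhere vanishing analytic function $m$ on $\Hit$ with the following property. For each relatively compact open set $U$, there are $t_0,\eta>0$ and functions $E_t$ satisfying \eqref{eqn:error} for real $t\geq t_0$, such that
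\[T\big(m\,e^{tq\ell_a}(1+E_t)\big)=0\]
for all $t\geq t_0$ and all $T\in\Nmc$ supported in $U$.
\end{lem}

\begin{proof}
If $\gamma_0$ is coherent, choose the basis so that $r_+\geq1$ and $r_-=0$. If $n=2$, then $\ell_{a^{-1}}=\ell_a$, and we only require that $\gamma_0$ crosses $a$. This is possible because the non-separating curves fill $S$. In either case $L=r\ell_a$ with $r\geq1$.

By Proposition \ref{prop:invariant}, $T(f_{\gamma_0}\circ\Phi^t)=0$ for all $T\in\Nmc$. In cases (a) and (b), the claim follows from Lemma \ref{lem:asymptotic}, with $q=pr$ and $m=c^p$.

In case (c), dividing by $t$ and letting $t\to\infty$ gives $T(\ell_a)=0$ for all $T\in\Nmc$. Dehn twists about non-separating curves generate $\Mod$, so $\Nmc$ is $\Mod$-invariant by Proposition \ref{prop:invariant}. Hence every $T\in\Nmc$ annihilates $\ell_b$, and therefore also $\ell_b\circ\Phi^t$.

Let $(b_{ij})$ be the matrix of $\pm\rho(b)$ in an ordered eigenbasis of $\rho(a)$, with $b_{11}>0$, and set $w:=e^{-2t\ell_a}$. For large $t$, the spectral radius of $\rho(b)\rho(a)^t$ is $e^{t\ell_a}\mu$, where $\mu$ is the root near $b_{11}$ of
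\[\mu^2-(b_{11}+b_{22}w)\mu+w=0.\]
Expanding $\log\mu$ in $w$ gives
\[\ell_b\circ\Phi^t=t\ell_a+\log b_{11}+m\,w\,(1+E_t),\qquad m:=\frac{b_{12}b_{21}}{b_{11}^2}.\]
The function $m$ vanishes nowhere, because $b$ fixes neither $x_+$ nor $x_-$. The error $E_t$ is an analytic function of $[\rho]$ and $w$ that vanishes at $w=0$, so it satisfies \eqref{eqn:error}. Applying $T$ and letting $t\to\infty$ shows that $T(\log b_{11})=0$. The claim follows with $q=-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $T\in\Nmc$ has non-empty support $K$. Fix the basis, $q$ and $m$ of Lemma \ref{lem:leading}, and a compact neighborhood $K'$ of $K$.

\emph{Step 1: an analytic family of hypersurfaces.}
By Proposition \ref{prop:embedding}, finitely many of the $z_\beta$ define an immersion on $K'$. These separate all pairs of distinct points in some neighborhood of the diagonal of $K'\times K'$. The remaining pairs form a compact set, so finitely many more of the $z_\beta$ separate them. We obtain $\beta_1,\dots,\beta_r\in\Bmc$ such that $(z_{\beta_1},\dots,z_{\beta_r})$ is an injective immersion on $K'$.

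For $y\in\Rbbb^r$ and $x\in\Hit$, set
\[G_y:=\Psi_{\beta_1}^{y_1}\circ\dots\circ\Psi_{\beta_r}^{y_r},\qquad s(x,y):=q\,\ell_a(G_yx),\qquad c(x,y):=m(G_yx).\]
The functions $s$ and $c$ are analytic, and $c$ and $d_xs$ vanish nowhere. Moreover,
\[\partial_ys(x,0)=q\,\big(z_{\beta_1}(x),\dots,z_{\beta_r}(x)\big).\]
Being an injective immersion on a compact set is a $C^1$-open condition. So there is a bounded open ball $Y$ around $0$ such that $x\mapsto\partial_ys(x,y)$ is an injective immersion on $K'$ for all $y\in Y$.

\emph{Step 2: vanishing near the edge of the support.}
Set $M(y):=\max_{x\in K}s(x,y)$. Let $U$ be a relatively compact open set containing $G_y(K')$ for all $y\in Y$, and let $\eta$ and $E_t$ be given by Lemma \ref{lem:leading}. By Proposition \ref{prop:invariant}, $(G_y)_*T\in\Nmc$. Hence for $y\in Y$ and large $t$,
\[T\big(c(\cdot,y)e^{ts(\cdot,y)}\big)=-T\big(c(\cdot,y)e^{ts(\cdot,y)}\,E_t\circ G_y\big).\]

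Fix $y$, and choose a compact neighborhood $K''\subset K'$ of $K$ on which $s(\cdot,y)\leq M(y)+\eta/4$. For some $k$, the distribution $T$ is bounded by a multiple of the $C^k$ norm on $K''$. By \eqref{eqn:error}, the right hand side is therefore $O(e^{t(M(y)-\eta/2)})$. Lemma \ref{lem:laplace} now gives
\begin{equation}\label{eqn:top}
s(\cdot,y)_*\big(c(\cdot,y)T\big)=0\quad\text{on }\big(M(y)-\eta/2,\infty\big),\qquad\text{for all }y\in Y.
\end{equation}

\emph{Step 3: an exposed point.}
The function $M$ is Lipschitz on $Y$, so it is differentiable at some $y_0\in Y$. Set $\sigma_0:=M(y_0)$. If $x\in K$ satisfies $s(x,y_0)=\sigma_0$, then $M-s(x,\cdot)$ has a minimum at $y_0$, so $\partial_ys(x,y_0)=dM(y_0)$. By Step 1 there is exactly one such point $x_0$.

Let $X\subset K'$ be an analytic coordinate ball around $x_0$, and let $\psi$ be a smooth function with compact support in $X$ that equals $1$ near $x_0$. On the support of $(1-\psi)T$, the maximum of $s(\cdot,y_0)$ is strictly less than $\sigma_0$. So for $y$ near $y_0$, the pushforwards of $c(\cdot,y)T$ and $c(\cdot,y)\psi T$ agree on a fixed neighborhood of $\sigma_0$. By \eqref{eqn:top} and the continuity of $M$, they vanish there, after shrinking the neighborhood if necessary.

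Thus $\psi T$ satisfies the hypotheses of Theorem \ref{thm:support}, and $T$ vanishes near $x_0$. This contradicts $x_0\in K$. Hence $\Nmc=\{0\}$. \qed

\medskip
Corollary \ref{cor:measures} follows, since the difference of two measures with the same integrals lies in $\Nmc$.

\section{Approximation of Hamiltonian flows}\label{sec:flows}
In this section we deduce Corollary \ref{cor:flows}, and explain why the assumption on the genus is needed.

By Goldman's formula \cite{Goldman2}, in the terms of Notation \ref{not:basis}, the Hamiltonian flow of $f_a$ leaves $\rho|_{\Gamma_0}$ unchanged and replaces $\rho(b)$ by $\rho(b)\exp(tX)$. Here $X\in\mathfrak{sl}(V)$ depends only on $\rho(a)$ and commutes with it. In particular, twist flows are complete. The passage from vector fields to flows below is the usual one from Anders\'en--Lempert theory \cite{AL}; compare \cite[Section 2]{DS} for closed symplectic manifolds.

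\begin{proof}[Proof of Corollary \ref{cor:flows}]
Proof of (1). Since $\Hit$ is contractible, a symplectic vector field has a smooth Hamiltonian. Approximate this Hamiltonian using Theorem \ref{thm:main}.

Proof of (2). We work on a compact neighborhood of $\bigcup_{0\leq t\leq1}\phi_t(K)$. By subdividing $[0,1]$ and freezing the Hamiltonian on each subinterval, we approximate $\phi_1$ by a finite composition of flows of autonomous Hamiltonians. By (1) and the continuous dependence of flows on vector fields, each factor is approximated by the flow of a finite linear combination of twist fields. By the Lie--Trotter formula \cite[Section 2.1]{AM}, such a flow is approximated by finite compositions of twist flows. Applying these approximations to the induced flows on $k$-jets gives convergence in $C^k$.

Proof of (3). Let $x_1,\dots,x_m$ be distinct points. The map $f\mapsto(df_{x_1},\dots,df_{x_m})$ is a continuous surjection from $C^\infty(\Hit)$ to a finite dimensional space. It therefore remains surjective on any dense subspace. So the twist fields span every tangent space of the manifold of $m$-tuples of distinct points, and all orbits of the group are open. This manifold is connected, so there is only one orbit.
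\end{proof}

\begin{remark}\label{rem:genus2}
Suppose that $g=2$ and $n\geq3$. The hyperelliptic involution preserves every simple closed curve, reversing the orientation of the non-separating ones and preserving that of the separating ones \cite{HaasSusskind}. Its composition $\iota$ with the contragredient involution of $\Hit$ therefore satisfies $f_\gamma\circ\iota=f_\gamma$ for every non-separating simple closed curve $\gamma$. If $\gamma$ is separating, then $\ell_\gamma\circ\iota=\ell_{\gamma^{-1}}$. This differs from $\ell_\gamma$, because the eigenvalues of a pants curve can be prescribed freely \cite{Zhang}. Hence $\iota$ is not the identity, and the non-separating simple closed curves do not span a dense subspace.
\end{remark}

\appendix
\section{Proofs of Lemmas \ref{lem:perturb} and \ref{lem:laplace}}\label{app:technical}

\begin{proof}[Proof of Lemma \ref{lem:perturb}]
The spectrum of $R(x)$ consists of the simple eigenvalue $\tr R(x)$ and of $0$, and $|\tr R|$ is bounded below on $\overline U$. So there is $\epsilon>0$ such that, for $x$ near $\overline U$ and $|w|<\epsilon$, the matrix $R(x,w)$ has a simple dominant eigenvalue near $\tr R(x)$. By the contour integral formula for spectral projections, this eigenvalue and its eigenprojection are analytic in $x$ and holomorphic in $w$.

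Each of the three quantities in the lemma thus has the form $F(x,0)+\sum_iw_iF_i(x,w)$, where the $F_i$ are analytic in $x$ and holomorphic in $w$. Let $\eta$ be the minimum of the $\varphi_i$ on $\overline U$. The norm of $w_i=e^{-t\varphi_i}$ in $C^k(U)$ is $O((1+|t|)^ke^{-\eta\Real t})$. The estimates follow from the chain rule.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:laplace}]
Let $k$ be the order of $\nu$, and set
\[F(t):=e^{-t\mu}(1+t)^{-k}\nu(e^{t\sigma}).\]
This function is holomorphic and of exponential type on $\Real t\geq0$. It is bounded on the imaginary axis, and by assumption on the positive real axis. The Phragm\'en--Lindel\"of principle in the two quadrants shows that it is bounded on the half-plane. Thus
\[|\nu(e^{t\sigma})|\leq C(1+|t|)^ke^{\mu\Real t}\qquad\text{for }\Real t\geq0.\]
The Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hormander} now implies that the support of $\nu$ lies in $(-\infty,\mu]$.
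\end{proof}

\end{document}
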